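\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\calR}{\mathcal R}
\DeclareMathOperator{\gr}{gr}

\title[Normality of ideals with few generators]
{Normality of ideals with few generators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an integrally closed $\m$-primary ideal in a $d$-dimensional regular
local ring. Endo, Goto, Hong, and Ulrich proved that $I$ has a Cohen--Macaulay
normal Rees algebra whenever it can be generated by $d+2$ elements. We give a
short proof of their theorem, with no restriction on the characteristic or the
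residue field. The specialization theorem for integral closures, which rests on
the vanishing of local cohomology, is replaced by an elementary observation on
quotients of discrete valuation rings. A single length count relates the number
of generators of $I$ to the regular parameters it contains.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of Endo, Goto,
Hong, and Ulrich \cite{EGHU} on integrally closed ideals with few generators.
Let $(R,\m)$ be a regular local ring of dimension $d\ge 2$ and $I$ an
$\m$-primary ideal. An element $f\in R$ is \emph{integral} over $I$ if
\[
f^s+a_1f^{s-1}+\cdots+a_s=0
\]
for some $s\ge1$ and $a_j\in I^j$. These elements form an ideal $\overline I$.
One calls $I$ \emph{integrally closed} if $\overline I=I$, and \emph{normal} if
all its powers are integrally closed. The second condition holds exactly when the
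\emph{Rees algebra} $\calR(I)=R[It]$ is a normal domain. We write $\mu_R(-)$ for
the minimal number of generators, $\ell_R(-)$ for length, and $v(-)$ for
embedding dimension. Since
\[
v(R/I)=d-\ell_R\big((I+\m^2)/\m^2\big),
\]
the inequality $v(R/I)\le2$ says precisely that $I$ contains $d-2$ members of a
regular system of parameters.

\medskip

Suppose that $I$ is integrally closed. For $d=2$, the algebra $\calR(I)$ is
normal by Zariski's theory \cite[Appendix 5]{ZS}, and it is Cohen--Macaulay as a
consequence of work of Lipman and Teissier \cite{LT}. Either property can fail
for $d=3$; see \cite{HH} and \cite[Section 1]{EGHU}. In arbitrary dimension, both
were established by Goto \cite{G} for $\mu_R(I)=d$, by Ciuperc\u{a} \cite{C1,C2}
for $\mu_R(I)=d+1$, and in \cite{EGHU} for $\mu_R(I)\le d+2$. Special classes of
ideals with more generators are studied in \cite[Section 3]{EGHU} and in the
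later papers \cite{AM,M}. We prove the main theorem of \cite{EGHU} (Theorem 2.2
there) in the following form.

\medskip

\noindent{\bf Theorem~\ref{gens}.} {\it Let $I$ be an integrally closed
$\m$-primary ideal in a regular local ring $(R,\m)$ of dimension $d\ge2$, and put
$e=v(R/I)$. Then $\mu_R(I)\ge d+\binom e2$. If $\mu_R(I)\le d+2$, then $I$
contains $d-2$ members of a regular system of parameters, and $\calR(I)$ is a
Cohen--Macaulay normal domain.}

\medskip

As in \cite[Theorem 2.1]{EGHU}, the last conclusion requires only $v(R/I)\le2$
(see Theorem~\ref{edim}). It is proved by induction on $d$, and the difficulty is
to keep $I$ integrally closed when the dimension drops. For this purpose
\cite{EGHU} adjoins variables, forms a generic element of $I$, and applies the
specialization theorem of Hong and Ulrich \cite[Corollary 2.3]{HU}. That theorem
depends on a vanishing result, going back to Itoh \cite{It}, for the second local
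cohomology of the normalized extended Rees algebra. The Cohen--Macaulay property
is then deduced from a theorem of Lipman \cite{L}. A second induction, using
\cite[Lemma 4.2]{C2} and the theory of $\m$-full ideals, leads from
$\mu_R(I)\le d+2$ to $v(R/I)\le2$.

\medskip

Our proof quotes none of these results. Its main point is that membership in $I$
is tested in the rings $V/IV$, where $V$ is a Rees valuation ring of $I$. If
$x\in I\setminus\m^2$, then $V/IV$ is an algebra over the regular ring $R/(x)$,
and a smallest regular $R/(x)$-algebra mapping onto it has dimension at most one.
It follows at once that $I/(x)$ is integrally closed (Lemma~\ref{key}). The
induction then carries the single identity $\overline{I^{n+1}}=Q^nI$, with $Q$ a
parameter ideal, which yields both properties of $\calR(I)$. Finally, comparing
$I$ with $I+\m^2$ makes the second induction unnecessary. Besides textbook facts
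on integral closure and Rees valuations, we use only the two-dimensional theorem
and the standard Cohen--Macaulay criterion for reduction number one. These are
stated as (A)--(D) below, and the proof in \cite{EGHU} also relies on them,
directly or through \cite{HU}.

\medskip

Several parts of the argument have earlier sources. The statement of
Lemma~\ref{key} is not new: it is quoted in \cite{EGHU} from
\cite[Lemma 4.2]{C2}. For algebras over a field, the underlying principle that
integral closedness in a regular ring can be read from the quotient ring appears
in the work of de Fernex, Ein, and Ishii \cite[Section 4]{dFEI}, who lift jets to
arcs; see also N\'emethi and Schefler \cite[Section 6]{NS}. Our proof of the
lemma may be viewed as a form of this lifting that needs no ground field. The
induction on the exponent in Theorem~\ref{edim} is adapted from \cite{EGHU}. The
first half of the proof of Theorem~\ref{gens} writes out the $\m$-fullness
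argument of Rees, Goto, and Watanabe (\cite[Theorem (2.4)]{G},
\cite[Theorem 3]{W}).

\section{Integral closure modulo a regular parameter}

Throughout, $(R,\m)$ is a regular local ring of dimension $d\ge2$ and $I$ is an
$\m$-primary ideal. We recall the basic properties of the Rees valuations of $I$.

\begin{itemize}
\item[(A)] There are discrete valuation rings $V_1,\ldots,V_r\supseteq R$, each
a localization of a finitely generated $R$-algebra, such that $IV_i\ne V_i$ and
the associated valuations $w_1,\ldots,w_r$ satisfy
\[
\overline{I^n}=\{f\in R\mid w_i(f)\ge n\,w_i(I)\text{ for all }i\}
\qquad(n\ge1).
\]
\end{itemize}

\noindent Here $w_i(J)$ denotes the least value of $w_i$ on an ideal $J$. The
$V_i$ are localizations of the normalizations of the rings $R[I/a]$ with
$0\ne a\in I$ \cite[Theorem 10.2.2]{SH}. These normalizations are module-finite
because $R$ is analytically unramified \cite[Theorem 9.2.2]{SH}.

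\begin{lem}\label{key}
If $I$ is integrally closed and $x\in I\setminus\m^2$, then $I/(x)$ is an
integrally closed ideal of $S=R/(x)$.
\end{lem}

\begin{proof}
Let $f\in R$ be an element whose image in $S$ is integral over $IS$. By (A) with
$n=1$, it suffices to show that $f$ maps to zero in $A=V_i/IV_i$ for each $i$.

Since $x\in I$, the local ring $A$ is an $S$-algebra. By (A), it is a quotient of
$S[X_1,\ldots,X_s]_{\mathfrak p}$ for some $s$ and some prime ideal
$\mathfrak p$. The latter ring is regular, because $S$ is. Among all surjections
of $S$-algebras $T\to A$ with $(T,\n)$ a regular local ring, choose one with
$\dim T$ least. Its kernel lies in $\n^2$, since an element $z$ of the kernel
outside $\n^2$ would allow us to replace $T$ by $T/(z)$. As the maximal ideal of
$A$ is principal,
\[
\dim T=v(T)=v(A)\le1.
\]
Thus $T$ is a field or a discrete valuation ring, and all its ideals are
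integrally closed. Because $T$ is an $S$-algebra, the image of $f$ in $T$ is
integral over $IT$. It therefore lies in $IT$, which maps to zero in $A$.
\end{proof}

\section{Rees algebras of ideals with few generators}

We use three more classical facts. By a \emph{parameter ideal} we mean an
$\m$-primary ideal generated by $d$ elements.

\begin{itemize}
\item[(B)] If $I$ is integrally closed, then so is $IR'$, where
$R'=R[X]_{\m R[X]}$ \cite[Lemma 8.4.2]{SH}.

\item[(C)] If $d=2$, $R/\m$ is infinite, and $I$ is integrally closed, then $I$
is normal \cite[Appendix 5, Theorem 2$'$]{ZS}, and $I^2=QI$ for some parameter
ideal $Q\subseteq I$ \cite[Proposition 5.5]{LT}.

\item[(D)] If $d\ge2$, $R/\m$ is infinite, and $I^2=QI$ for some parameter ideal
$Q\subseteq I$, then $\gr_I(R)$ and $\calR(I)$ are Cohen--Macaulay
(\cite[Corollary 2.7]{VV}, \cite[Remark (3.10)]{GS}).
\end{itemize}

The ring $R'$ in (B) is regular local of dimension $d$ and faithfully flat over
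$R$, with maximal ideal $\m R'$ and infinite residue field. Passing to $R'$
leaves $\mu_R(I)$ and $v(R/I)$ unchanged. Normality and the Cohen--Macaulay
property descend along the faithfully flat map $\calR(I)\to\calR(IR')$.
\emph{In both proofs below we therefore assume that $R/\m$ is infinite.}

Under this assumption, a nonzero ideal $J$ is not a finite union of ideals
properly contained in it, since by Nakayama's lemma their images in $J/\m J$ are
proper subspaces. Apply this to the ideals $\{a\in J\mid w_i(a)>w_i(J)\}$,
together with $J\cap\m^2$ when $J\not\subseteq\m^2$. We obtain an element
\begin{equation}\label{choice}
a\in J\quad\text{with}\quad w_i(a)=w_i(J)\ \text{ for all }i,
\quad\text{and with }a\notin\m^2\text{ if }J\not\subseteq\m^2.
\end{equation}

\begin{thm}\label{edim}
Let $I$ be an integrally closed $\m$-primary ideal in a regular local ring
$(R,\m)$ of dimension $d\ge2$. If $v(R/I)\le2$, then $\calR(I)$ is a
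Cohen--Macaulay normal domain.
\end{thm}

\begin{proof}
It is enough to find a parameter ideal $Q\subseteq I$ such that
\begin{equation}\label{powers}
\overline{I^{n+1}}=Q^nI\qquad\text{for all }n\ge0.
\end{equation}
Indeed, $Q^nI\subseteq I^{n+1}\subseteq\overline{I^{n+1}}$, so \eqref{powers}
shows that $I$ is normal and that $I^2=QI$, and then (D) applies.

We construct $Q$ by induction on $d$, the case $d=2$ being (C). Let $d\ge3$. Then
$I\not\subseteq\m^2$, so \eqref{choice} provides $x\in I\setminus\m^2$ with
$w_i(x)=w_i(I)$ for all $i$. The ring $S=R/(x)$ is regular of dimension $d-1$,
the ideal $IS$ is integrally closed by Lemma~\ref{key}, and $S/IS=R/I$. Hence
some parameter ideal of $S$ contained in $IS$ satisfies \eqref{powers} for $IS$.
Its preimage $Q$ is a parameter ideal of $R$ with $x\in Q\subseteq I$.

We check \eqref{powers} for this $Q$ by induction on $n$. The case $n=0$ is the
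hypothesis $\overline I=I$. Let $n\ge1$ and $f\in\overline{I^{n+1}}$. The image
of $f$ in $S$ lies in $\overline{(IS)^{n+1}}=Q^nIS$, so $f=g+xh$ with
$g\in Q^nI$ and $h\in R$. Then $xh\in\overline{I^{n+1}}$, which gives
\[
w_i(h)\ge(n+1)\,w_i(I)-w_i(x)=n\,w_i(I)\qquad\text{for all }i.
\]
Thus $h\in\overline{I^n}=Q^{n-1}I$. Since $x\in Q$, we conclude that $f\in Q^nI$.
\end{proof}

It remains to bound $v(R/I)$ in terms of the number of generators of $I$.

\begin{thm}\label{gens}
Let $I$ be an integrally closed $\m$-primary ideal in a regular local ring
$(R,\m)$ of dimension $d\ge2$, and put $e=v(R/I)$. Then
$\mu_R(I)\ge d+\binom e2$. If $\mu_R(I)\le d+2$, then $I$ contains $d-2$ members
of a regular system of parameters, and $\calR(I)$ is a Cohen--Macaulay normal
domain.
\end{thm}

\begin{proof}
By \eqref{choice}, there is $y\in\m$ with $w_i(y)=w_i(\m)$ for all $i$. If
$f\in R$ and $yf\in\m I$, then $w_i(f)\ge w_i(I)$ for all $i$, and so $f\in I$.
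Put $J=I+\m^2$. Multiplication by $y$ on the finite length module $J/\m I$ then
has kernel $I/\m I$, while its cokernel maps onto $J/\m J$. The kernel and the
cokernel have the same length, so $\mu_R(I)\ge\mu_R(J)$.

The space $J/\m^2$ is spanned by $d-e$ independent linear forms in the polynomial
ring $\gr_\m(R)$. The quotient by these forms is a polynomial ring in $e$
variables, whose component of degree two is $\m^2/\m J$. Therefore
\[
\mu_R(I)\ge\mu_R(J)=\ell_R(J/\m^2)+\ell_R(\m^2/\m J)
=(d-e)+\binom{e+1}2=d+\binom e2 .
\]
If $\mu_R(I)\le d+2$, this forces $e\le2$. Thus $I$ contains $d-2$ members of a
regular system of parameters, and Theorem~\ref{edim} finishes the proof.
\end{proof}

\begin{ex}
Let $R=k[\![X_1,\ldots,X_d]\!]$, where $k$ is a field and $d\ge3$.
\begin{itemize}
\item[(1)] For $0\le e\le d$, let $I=(X_1,\ldots,X_{d-e})+\m^2$. Give the first
$d-e$ variables weight $2$ and the others weight $1$. Then $I$ consists of the
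series of weighted order at least $2$, so it is integrally closed. It has
$v(R/I)=e$ and $\mu_R(I)=d+\binom e2$. Hence the inequality in
Theorem~\ref{gens} is sharp, and the case $e=3$ shows that $\mu_R(I)\le d+3$ does
not imply $v(R/I)\le2$.

\item[(2)] The condition $x\notin\m^2$ cannot be dropped from Lemma~\ref{key}.
For $I=\m^2$ and $x=X_1^2$, the image of $X_1$ in $R/(x)$ is nilpotent, hence
integral over $I/(x)$, but it does not lie in $I/(x)$.
\end{itemize}
\end{ex}

\end{document}
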